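\documentclass[12pt,letterpaper]{article}
\usepackage{palatino,amssymb,amsmath,amsthm}
\usepackage{microtype}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\ed}{\stackrel{d}{=}}

\title{Roads follow ridges in the directed landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agarwal, Sarkar and Vir\'ag proved that a path of finite length in the directed landscape can avoid the interiors of geodesics only on a set of times of Hausdorff dimension at most $57/61$. We give a short proof of their theorem, with the smaller bound $11/12$. Outside a set of times of at most this dimension, the path sits at a strict local maximum of the weight profile between its endpoints, and such maxima lie on geodesics. The proof rests on one comparison with a pair of coupled Brownian motions, followed by a union bound.
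\end{abstract}

\tableofcontents

\section{Introduction}

A path of finite length in the directed landscape runs mostly along ridges, and ridges lie on geodesics. This observation leads to a short proof of the main theorem of \cite{ASV}.

As in that paper, a {\bf road} is a continuous path whose length in the landscape is finite, and $\cG$ is the set of all interior points of geodesics.

\begin{theorem}\label{t:main}
With probability one, every road $\pi$ satisfies
\[
\dim_H\{t:(\pi(t),t)\notin\cG\}\le 11/12.
\]
\end{theorem}

Since $11/12<57/61$, this contains Theorem 1.1 of \cite{ASV}. They also show that the bound cannot be lowered below $1/3$. We have not optimized our exponent.

Here are the precise definitions. The directed landscape of \cite{DOV} is a random continuous function $\cL(p;q)$ of two points $p=(x,s)$ and $q=(y,t)$ with $s<t$. It satisfies $\cL(p;q)\ge\cL(p;p')+\cL(p';q)$ whenever $p'$ lies at an intermediate time. A path is a continuous function $\pi:[s,t]\to\R$, and we put $\tilde\pi(t')=(\pi(t'),t')$. Its {\bf length} and its {\bf deficit} are
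\[
|\pi|=\inf_{s=s_0<\dots<s_k=t}\ \sum_{i=1}^k\cL(\tilde\pi(s_{i-1});\tilde\pi(s_i)),
\qquad
\Delta(\pi)=\cL(\tilde\pi(s);\tilde\pi(t))-|\pi|.
\]
Roads are the paths with $\Delta<\infty$, and geodesics are those with $\Delta=0$. The set $\cG$ consists of the points $\tilde\gamma(t')$, where $\gamma$ is the leftmost geodesic between two points and $t'$ is interior to its domain.

\subsection{Ridges and the proof of the main theorem}

Given two endpoints $u,v$, the {\bf routed profile} at an intermediate time $t$ is
\[
g(x,t)=\cL(u;x,t)+\cL(x,t;v).
\]
We call $(x,t)$ a {\bf ridge point} for $(u,v)$ if $g(y,t)<g(x,t)$ for all $y\ne x$ close to $x$. Every ridge point lies in $\cG$, by the triangle inequality (Lemma \ref{l:ridge}). So Theorem \ref{t:main} follows from the next statement.

\begin{theorem}[Roads follow ridges]\label{t:ridge}
With probability one, for every road $\pi$, with endpoints $u$ and $v$, the times $t$ at which $\tilde\pi(t)$ is not a ridge point for $(u,v)$ form a set of Hausdorff dimension at most $11/12$.
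\end{theorem}

The proof has three steps. First, the deficit that a road accumulates is a monotone function of time. Away from a set of dimension at most $11/12$, it therefore grows by $o(r^{11/12})$ in time $r$, far less than the typical fluctuation $r^{1/3}$. If the road is off the ridges at such a time, then at infinitely many scales $r$ it passes through a \emph{fragile} point. Roughly, this is a near-maximizer of a profile at scale $r$ that has a nearby competitor.

Second, fragile points are rare (Proposition \ref{p:fragile}). We trap the increments of all relevant profiles between those of two Brownian motions $U$ and $V$. Following $V$ up to a given location and $U$ after it produces another Brownian motion, with a kink in its drift. At a fragile point, a certain barrier event holds for this process, but fails once we move the kink slightly and add a small tilt. The two barrier events are nested, so we only need the difference of their probabilities. The Cameron--Martin formula bounds it.

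Third, fragility depends only on a thin time strip. By independence, a box much taller than the strip contains fragile points at few times (Proposition \ref{p:count}). Summing over the boxes along the road covers its exceptional times.

\subsection{Related work}

The problem and the only earlier proof we know are due to \cite{ASV}. They compare a road with a geodesic in each time strip. For this they develop an FKG domination for the environment off a geodesic, detour estimates that use it together with the Brownian Gibbs property, a bound on three disjoint geodesics, and a long-range last passage estimate. We use none of these results. We do borrow two ideas from them: local deficits add up to a finite amount, and independence between strips limits how many atypical places a road can visit.

The routed profile and its twin peaks were studied, for fixed endpoints in Brownian last passage percolation, by \cite{GH}. Proposition \ref{p:fragile} is a twin peaks estimate that is uniform over the endpoints.

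Bounding last passage increments by stationary ones is a standard method; see \cite{CP} and \cite{BBS21}. The idea of splicing two jointly stationary profiles into a two-sided walk with independent halves comes from \cite{BBS20}, who used it to rule out bi-infinite geodesics. \cite{Shen} extended the independence property to other models, including the landscape, and applied it to the location of polymer endpoints. Our addition to this method is the comparison of two nearby splices. The stationary pair we use is a marginal of the stationary horizon of \cite{Busani} and \cite{SS}, whose invariance under the landscape was proved by \cite{BSS}.

\subsection{Organization of the paper}

Section \ref{s:prelim} states the results we quote. Section \ref{s:reg} contains the pathwise lemmas. The Brownian estimate is in Section \ref{s:fragile} and the union bound is in Section \ref{s:count}. Section \ref{s:proof} proves Theorems \ref{t:main} and \ref{t:ridge}.

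\section{Notation and preliminaries}\label{s:prelim}

The letter $c$ stands for positive universal constants and $C$ for finite random ones. Both may change between occurrences. The {\bf scale} $r$ ranges over $\{2^{-k}:k\ge1\}$, and we set
\[
h=r^{7/12},\qquad M=r^{-1/1000},\qquad \kappa=\frac23-\frac1{1500}.
\]
A quantity is {\bf negligible} if it is $O(r^n)$ for every $n$ as $r\to0$.

\subsection{The directed landscape}

We use the following basic properties; see \citet[Definition 10.1 and Lemmas 10.2 and 13.2]{DOV} and, for the reflections, \citet[Proposition 1.23]{DV}. The functions $\cL(\cdot,s_i;\cdot,t_i)$ are independent when the intervals $(s_i,t_i)$ are disjoint. The law of $\cL$ is invariant under translations of space and time, and, as processes,
\begin{align*}
\cL(x,s;y,t)&\ed\cL(-x,s;-y,t)\ed\cL(y,-t;x,-s)\\
&\ed r^{-1/3}\cL(r^{2/3}x,rs;r^{2/3}y,rt).
\end{align*}
Almost surely, any two time-ordered points are joined by a leftmost geodesic. Exchanging the ends of two crossing geodesics gives the quadrangle inequality: for $a\le z$ and $w\le w'$,
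\begin{equation}\label{e:quad}
\cL(a,s;w',t)-\cL(a,s;w,t)\le\cL(z,s;w',t)-\cL(z,s;w,t).
\end{equation}

\begin{theorem}[\cite{DOV}, Corollary 10.7]\label{t:shape}
There is a random $C_0$, with $\PP(C_0>m)\le c_1e^{-c_2m^{3/2}}$ for universal $c_1,c_2>0$ and all $m>0$, such that every $\mathbf p=(x,t;y,t+\tau)$ with $\tau>0$ satisfies
\[
\Big|\cL(\mathbf p)+\frac{(x-y)^2}{\tau}\Big|\le C_0\,\tau^{1/3}\log^{4/3}\Big(\frac{2(\|\mathbf p\|+2)}{\tau}\Big)\log^{2/3}(\|\mathbf p\|+2).
\]
\end{theorem}

\subsection{A stationary pair of Brownian motions}

Let $\xi>0$. Let $B_-$ and $B_+$ be independent two-sided Brownian motions with variance $2$ and drifts $-2\xi$ and $2\xi$, independent of $\cL$. Define
\[
f_-=B_-,\qquad
f_+(w)=B_-(w)+\sup_{z\le w}(B_+-B_-)(z)-\sup_{z\le0}(B_+-B_-)(z).
\]

\begin{theorem}[\cite{BSS}, Theorem 2.1 and Appendix D]\label{t:SH}
The process $f_+$ has the law of $B_+$. Moreover, the functions $H_\pm(w)=\sup_{z}\{f_\pm(z)+\cL(z,-1;w,0)\}$ satisfy
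\[
\big(H_--H_-(0),\,H_+-H_+(0)\big)\ed(f_-,f_+).
\]
\end{theorem}

We say that a pair of processes $(U,V)$ can be {\bf spliced} if $V-U$ is nondecreasing and, for each $w\in\R$, the increments of $V$ on $(-\infty,w]$ are independent of those of $U$ on $[w,\infty)$. The pair $(f_-,f_+)$ can be spliced, because the increments of $f_+$ on $(-\infty,w]$ are determined by those of $B_-$ and $B_+$ on the same half-line. The property depends only on the law of the pair, and it is preserved under sums of independent pairs.

\section{Regularity of roads and ridges}\label{s:reg}

In this section we fix a landscape that has leftmost geodesics and obeys the bound of Theorem \ref{t:shape}. The first two lemmas are versions of the usual argument for transversal fluctuations.

\begin{lemma}\label{l:straight}
For every bounded $K\subset\R^2$ there is a $C$ with the following property. Any path $\pi$ of duration $\tau$, with endpoints $p,q\in K$ and $\Delta(\pi)\le\tau^{1/3}$, stays within horizontal distance $C\tau^\kappa$ of the line segment from $p$ to $q$.
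\end{lemma}

\begin{proof}
Let $p'$ be an interior point of the path, at horizontal distance $d$ from the segment, which splits the duration as $\tau=\tau_1+\tau_2$. Then
\[
\cL(p;q)-\cL(p;p')-\cL(p';q)\le\Delta(\pi)\le\tau^{1/3}.
\]
Apply Theorem \ref{t:shape} to the three terms on the left. The parabolas contribute $d^2(1/\tau_1+1/\tau_2)\ge d^2/\tau$. Since $0<2\kappa-1<1/3$, each error is at most $C\tau^{2\kappa-1}\log^2(2+d)$. Hence $d^2\le C\tau^{2\kappa}\log^2(2+d)$. As $\tau$ is bounded, this first bounds $d$, and then gives $d\le C\tau^\kappa$.
\end{proof}

\begin{lemma}\label{l:holder}
For every bounded $K\subset\R^2$ and $\tau_0>0$ there is a $C$ with the following property. Let $\pi$ be a path on $[t-\tau_0,t+\tau_0]$ with graph in $K$. Suppose that for all $\tau\le\tau_0$, its restrictions to $[t-\tau,t]$ and $[t,t+\tau]$ have deficit at most $\tau^{1/3}$. Then $|\pi(t\pm\tau)-\pi(t)|\le C\tau^\kappa$ for all $\tau\le\tau_0$.
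\end{lemma}

\begin{proof}
Fix a sign and let $Q(\tau)=\tau^{-\kappa}|\pi(t\pm\tau)-\pi(t)|$. Lemma \ref{l:straight}, used at the midpoint, gives $Q(\tau/2)\le2^{\kappa-1}Q(\tau)+C$. Since $2^{\kappa-1}<1$ and $Q$ is bounded on $[\tau_0/2,\tau_0]$ in terms of $K$ and $\tau_0$, iteration bounds $Q$ on $(0,\tau_0]$.
\end{proof}

\begin{lemma}[Ridges lie on geodesics]\label{l:ridge}
For all $u,v$, every ridge point $(x,t)$ for $(u,v)$ belongs to $\cG$.
\end{lemma}

\begin{proof}
Take $p$ at time $t-\tau$ on a geodesic from $u$ to $(x,t)$, and $q$ at time $t+\tau$ on a geodesic from $(x,t)$ to $v$. Let $(y,t)\in\cG$ be the point at time $t$ of the leftmost geodesic from $p$ to $q$. By the triangle inequality,
\[
g(y,t)\ge\cL(u;p)+\cL(p;q)+\cL(q;v)\ge g(x,t).
\]
By Lemma \ref{l:straight}, $y\to x$ as $\tau\to0$. So $y=x$ for small $\tau$.
\end{proof}

Now let $\pi:[t_0,t_1]\to\R$ be a road from $u$ to $v$. By the triangle inequality, length is additive under concatenation and deficit is superadditive. In particular, every restriction of $\pi$ is a road. Put $\varphi(t)=\Delta(\pi_{[t_0,t]})\in[0,\Delta(\pi)]$. For $t_0<t<s<t_1$ we have
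\begin{align}
0\le\Delta(\pi_{[t,s]})&\le\varphi(s)-\varphi(t),\label{e:phi1}\\
g(\tilde\pi(s))-g(\tilde\pi(t))&\le\varphi(s)-\varphi(t).\label{e:phi2}
\end{align}
The first line is superadditivity. The second holds because $g(\tilde\pi(t))=|\pi|+\varphi(t)+\Delta(\pi_{[t,t_1]})$ and the last term is nonincreasing in $t$.

Call a time $t\in(t_0,t_1)$ {\bf regular} if $\varphi(t+\tau)-\varphi(t-\tau)=o(\tau^{11/12})$ as $\tau\to0$. At a regular time, \eqref{e:phi1} and Lemma \ref{l:holder} give
\begin{equation}\label{e:holder}
|\pi(t')-\pi(t)|=O(|t'-t|^\kappa)\qquad\text{as }t'\to t.
\end{equation}

\begin{lemma}\label{l:regular}
The times that are not regular form a set of Hausdorff dimension at most $11/12$.
\end{lemma}

\begin{proof}
Let $A_n$ be the set of $t\in(t_0,t_1)$ such that $\varphi(t+\tau)-\varphi(t-\tau)\ge\tau^{11/12}/n$ for arbitrarily small $\tau$. Given $\delta>0$, the Vitali covering lemma provides disjoint intervals $[t-\tau,t+\tau]$ of this kind, with radii $\tau_i<\delta$, whose fivefold enlargements cover $A_n$. Since $\varphi$ is nondecreasing, $\sum_i\tau_i^{11/12}\le n\Delta(\pi)$. So each $A_n$ has finite $11/12$-dimensional Hausdorff measure, and these sets cover the interior times that are not regular.
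\end{proof}

\section{Fragile points are unlikely}\label{s:fragile}

The routed profiles across the strip of times $[s-r,s+r]$ are the functions
\[
F^{r,s}_{a,b}(w)=\cL(a,s-r;w,s)+\cL(w,s;b,s+r).
\]
We call $(x,s)$ {\bf $r$-fragile} if there are $a,b,a',b'$ within distance $Mr^{2/3}$ of $x$, and $y$ with $r^{5/4}\le|y-x|\le5r^{5/4}$, such that
\begin{equation}\label{e:fragile}
F^{r,s}_{a,b}(x)\ge\sup F^{r,s}_{a,b}-r^{11/12},\qquad
F^{r,s}_{a',b'}(y)\ge F^{r,s}_{a',b'}(x)-r^{11/12}.
\end{equation}
For a compact interval $I$, the existence of an $r$-fragile point in $I\times\{s\}$ is a closed condition on the two continuous functions $\cL(\cdot,s-r;\cdot,s)$ and $\cL(\cdot,s;\cdot,s+r)$. It is thus an event determined by the strip.

\begin{proposition}\label{p:fragile}
For any $s$ and any closed interval $I$ of length $r^{2/3}$, the probability that $I\times\{s\}$ contains an $r$-fragile point is at most $cM^6\sqrt h$.
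\end{proposition}

We will rescale the strip to $[-1,1]$, so we write $F_{a,b}=F^{1,0}_{a,b}$.

\subsection{A Brownian sandwich}

\begin{lemma}\label{l:sandwich}
We can couple $\cL$ with two-sided Brownian motions $U$ and $V$, of variance $4$ and drifts $-12M$ and $12M$, so that $(U,V)$ can be spliced and the following holds outside an event of negligible probability. For all $a,b\in[-2M,2M]$ and $-2\le w\le w'\le2$,
\begin{equation}\label{e:sandwich}
U(w')-U(w)\le F_{a,b}(w')-F_{a,b}(w)\le V(w')-V(w).
\end{equation}
\end{lemma}

\begin{proof}
Use Theorem \ref{t:SH} with $\xi=3M$. Outside an event of negligible probability, $C_0\le\sqrt M$ in Theorem \ref{t:shape}, and the Brownian motions $f_\pm$ satisfy $|f_\pm(z)\mp2\xi z|\le M+|z|$ for all $z$. Since $\sqrt M\log^2(2+|z|)\le c(M+|z|)$, we then have
\[
f_\pm(z)+\cL(z,-1;w,0)=\xi^2-(z\mp\xi)^2+O(M+|z\mp\xi|)
\]
uniformly in $z\in\R$ and $|w|\le2$. So the supremum defining $H_\pm(w)$ is attained, at a point $\pm3M+O(\sqrt M)$. For small $r$, a maximizer $z_+$ for $H_+(w)$ and a maximizer $z_-$ for $H_-(w')$ therefore satisfy $z_-\le a\le z_+$. Write $\ell(z)=\cL(z,-1;w',0)-\cL(z,-1;w,0)$. By the definition of $H_\pm$ and \eqref{e:quad},
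\[
H_-(w')-H_-(w)\le\ell(z_-)\le\ell(a)\le\ell(z_+)\le H_+(w')-H_+(w).
\]
By time reflection, the same construction with independent Brownian data gives an independent copy $(H'_-,H'_+)$ of $(H_-,H_+)$ that bounds the increments of $\cL(\cdot,0;b,1)$. Let $U=H_-+H'_-$ and $V=H_++H'_+$, recentered to vanish at $0$. By Theorem \ref{t:SH}, $(U,V)$ is the sum of two independent copies of $(f_-,f_+)$.
\end{proof}

\subsection{Proof of Proposition \ref{p:fragile}}

\begin{proof}
We may assume that $r$ is small. After translation and scaling, we must bound the probability that some $x\in[0,1]$, $a,b,a',b'\in[-2M,2M]$ and $y$ satisfy
\begin{equation}\label{e:unit}
\begin{gathered}
h\le|y-x|\le5h,\\
F_{a,b}(x)\ge\sup F_{a,b}-h,\qquad F_{a',b'}(y)\ge F_{a',b'}(x)-h.
\end{gathered}
\end{equation}
By reflection, at the cost of a factor $2$, we may also require $y>x$.

\medskip\noindent
{\bf Step 1: rounding.} Let $\eta=h^2/M^2$. Let $\cE$ be the event that \eqref{e:sandwich} holds and that $U$ and $V$ oscillate by at most $h$ on each interval $[x_0,x_0+\eta]$ with $x_0\in\eta\Z\cap[0,1]$. Since $h=M\sqrt\eta$ and the drift over such an interval is $o(h)$, the probability of $\cE^c$ is negligible.

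Suppose that $\cE$ and \eqref{e:unit} hold, and round $x$ down to $x_0\in\eta\Z$. By \eqref{e:sandwich}, both profiles change by at most $h$ between $x_0$ and $x$. Thus
\begin{equation}\label{e:rounded}
\begin{gathered}
h\le y-x_0\le6h,\\
\sup F_{a,b}-F_{a,b}(x_0)\le2h,\qquad F_{a',b'}(y)-F_{a',b'}(x_0)\ge-2h.
\end{gathered}
\end{equation}

\medskip\noindent
{\bf Step 2: two splices.} For $\lambda\in[0,1]$, let $S_\lambda$ be the process on $[-1,1]$ that vanishes at $0$, has the increments of $V(x_0+\cdot)$ on $[-1,\lambda]$, and has those of $U(x_0+\cdot)$ on $[\lambda,1]$. Set
\[
X=S_0,\qquad Y=S_{6h}+5\psi,\qquad\text{where }\psi(w)=\min(\max(w,0),6h).
\]
By \eqref{e:sandwich} and \eqref{e:rounded}, for $w$ of either sign,
\[
X(w)\le F_{a,b}(x_0+w)-F_{a,b}(x_0)\le2h,
\]
whereas
\[
Y(y-x_0)=V(y)-V(x_0)+5(y-x_0)\ge-2h+5h>2h.
\]
So $\max X\le2h<\max Y$. There are at most $2M^2/h^2$ possible values of $x_0$. It remains to show that, for each fixed one,
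\begin{equation}\label{e:goal}
\PP(\max X\le2h<\max Y)\le cM^4h^{5/2}.
\end{equation}

\medskip\noindent
{\bf Step 3: a change of drift.} Since $V-U$ is nondecreasing, we always have $X\le Y$. So the probability in \eqref{e:goal} equals
\begin{equation}\label{e:difference}
\PP(\max X\le2h)-\PP(\max Y\le2h).
\end{equation}
Since $(U,V)$ can be spliced, both laws are explicit. With $B$ a standard two-sided Brownian motion,
\[
X\ed2B-12M|\cdot|,\qquad Y\ed X+\theta\psi,\qquad\theta=24M+5.
\]
Let $N=X(6h)-\EE X(6h)$, a centered Gaussian of variance $24h$. By the Cameron--Martin formula, \eqref{e:difference} equals
\[
\EE\Big[\mathbf 1\{\max X\le2h\}\big(1-e^{\theta N/4-3\theta^2h/4}\big)\Big].
\]
The second factor is at most $1$, and it is at most $cM^2\sqrt h$ when $|N|\le M\sqrt h$. Hence \eqref{e:difference} is at most
\[
cM^2\sqrt h\;\PP(\max X\le2h)+\PP(|N|>M\sqrt h),
\]
and the last term is negligible. Finally, with $\Phi$ the standard normal distribution function and $\nu\ge0$, the formula for the maximum of a drifted Brownian motion gives
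\[
\PP\Big(\max_{0\le w\le1}(B(w)-\nu w)\le h\Big)=\Phi(\nu+h)-e^{-2\nu h}\Phi(\nu-h)\le(1+2\nu)h.
\]
Applying this with $\nu=6M$ to the two independent halves of $X$, we get $\PP(\max X\le2h)\le cM^2h^2$. This proves \eqref{e:goal}.
\end{proof}

\section{A counting argument}\label{s:count}

Let $T=r^{5/6}$ and $W=MT^{2/3}$. The {\bf boxes} of scale $r$ are the space-time rectangles
\[
R_{i,j}=[(j-1)W,(j+2)W]\times[iT,(i+1)T),\qquad i,j\in\Z,\quad|i|,|j|\le1/r.
\]
A {\bf fragile time} of such a box is a time $s\in r^2\Z$ at which the box contains an $r$-fragile point.

\begin{proposition}\label{p:count}
Almost surely, for all small enough $r$, every box of scale $r$ has at most $1600/r$ fragile times.
\end{proposition}

\begin{proof}
Split $r^2\Z$ into its $2/r$ residue classes modulo $2r$, and fix a box and a class. The strips around distinct times of the class have disjoint interiors, so these times are fragile independently. For small $r$, at most $T/r$ of them fall in the time range of the box, and the width of the box is covered by at most $4W/r^{2/3}$ intervals of length $r^{2/3}$. By Proposition \ref{p:fragile}, the probabilities that these times are fragile sum to at most
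\[
\frac Tr\cdot\frac{4W}{r^{2/3}}\cdot cM^6\sqrt h
=cM^7r^{-\frac16-\frac19+\frac7{24}}=cM^7r^{1/72}\le r^{1/200}.
\]
By a union bound over $800$-tuples, the class contains $800$ fragile times with probability at most $(r^{1/200})^{800}=r^4$. There are $O(r^{-3})$ pairs of a box and a class. Since $r$ is dyadic, the Borel--Cantelli lemma finishes the proof.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

We fix a landscape for which the results of Section \ref{s:reg} and the conclusion of Proposition \ref{p:count} hold. The rest of the argument is deterministic, so it applies to all roads at once. Let $\pi:[t_0,t_1]\to\R$ be a road from $u$ to $v$. Let $E$ be the set of regular times $t$ for which $\tilde\pi(t)$ is not a ridge point for $(u,v)$.

\begin{lemma}\label{l:reduction}
Let $t\in E$. For infinitely many $r$, the point $\tilde\pi(s)$ with $s=r^2\lceil t/r^2\rceil$ is $r$-fragile.
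\end{lemma}

\begin{proof}
There are points $y_0\ne\pi(t)$, arbitrarily close to $\pi(t)$, such that $g(y_0,t)\ge g(\tilde\pi(t))$. Since $2^{5/4}<2.4$, for each of them that is close enough we can choose a scale $r$ with
\[
2r^{5/4}\le|y_0-\pi(t)|\le4.8\,r^{5/4}.
\]
Then $r\to0$ as $y_0\to\pi(t)$. We show that this $r$ works once it is small.

Let $\rho$ follow a geodesic from $u$ to $(y_0,t)$ and then a geodesic from $(y_0,t)$ to $v$, so that $|\rho|=g(y_0,t)$. Let $a,x,b$ be the positions of $\pi$ at the times $s-r,s,s+r$, and let $a',y,b'$ be the positions of $\rho$ at these times.

By Lemma \ref{l:straight}, the paths $\rho$ lie in a common bounded set. So by Lemma \ref{l:holder}, the bound \eqref{e:holder} holds for $\rho$ as well as for $\pi$, uniformly in $y_0$. It follows that $a,b,a',b'$ are within $O(r^\kappa)=o(Mr^{2/3})$ of $x$. Also $y-x=y_0-\pi(t)+O(r^{2\kappa})$ and $2\kappa>5/4$, so $r^{5/4}\le|y-x|\le5r^{5/4}$.

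It remains to check \eqref{e:fragile}. As $t$ is regular, $\varphi(s+r)-\varphi(s-r)\le r^{11/12}$ for small $r$. By \eqref{e:phi1},
\[
F^{r,s}_{a,b}(x)\ge|\pi_{[s-r,s+r]}|\ge\cL(a,s-r;b,s+r)-r^{11/12}\ge\sup F^{r,s}_{a,b}-r^{11/12}.
\]
Next, put $A=\cL(u;a',s-r)+\cL(b',s+r;v)$. By the definition of length, the choice of $y_0$, inequality \eqref{e:phi2}, and the triangle inequality, in this order,
\begin{align*}
A+F^{r,s}_{a',b'}(y)\ge|\rho|\ge g(\tilde\pi(t))&\ge g(x,s)-r^{11/12}\\
&\ge A+F^{r,s}_{a',b'}(x)-r^{11/12}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:ridge}]
For each $i$ with $iT\in[t_0,t_1]$, select the rectangle $R_{i,j}$ with $j=\lfloor\pi(iT)/W\rfloor$. For small $r$ these are boxes of scale $r$, since the graph of $\pi$ is bounded. Let $\Sigma_r$ be the set of all their fragile times. By Proposition \ref{p:count},
\[
\#\Sigma_r=O(T^{-1}r^{-1})=O(r^{-11/6}).
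\]

Let $t\in E$, $s=r^2\lceil t/r^2\rceil$ and $i=\lfloor s/T\rfloor$. Both $s$ and $iT$ are within $T$ of $t$, so \eqref{e:holder} gives $|\pi(s)-\pi(iT)|=O(T^\kappa)=o(W)$. Thus $\tilde\pi(s)$ lies in a selected box for all small $r$. By Lemma \ref{l:reduction}, $s\in\Sigma_r$ for infinitely many $r$. Consequently, for every small $r_0$,
\[
E\subset\bigcup_{r\le r_0}\ \bigcup_{s\in\Sigma_r}[s-r^2,s].
\]
For $\beta>11/12$, the sum of the $\beta$th powers of the lengths in this cover is $O\big(\sum_{r\le r_0}r^{2\beta-11/6}\big)$, which tends to $0$ with $r_0$. So $\dim_HE\le11/12$. Together with Lemma \ref{l:regular}, this proves Theorem \ref{t:ridge}. Theorem \ref{t:main} follows by Lemma \ref{l:ridge}.
\end{proof}

\end{document}
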